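\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tmax}{T^{\max}}
\newcommand{\Ttot}{T^{\rm tot}}
\newcommand{\Ncal}{\mathcal{N}}
\DeclareMathOperator{\sinc}{sinc}

\title{Optimal Construction of Resolvents from\\ Linear Combinations of Hamiltonian Simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum rational transformation is assembled from resolvents, each of which can be approximated by a linear combination of Hamiltonian simulations (LCHS). We determine the least possible cost of this approximation, leading constants included. Let $\kappa$ be the spectral range in units of the pole's distance, and let $e^{-L}$ be the relative error. For large $\kappa$, high precision and moderate coefficients, the least number of time evolution circuits is asymptotically $\kappa L/2\pi$ for a complex pole, $\kappa L/\pi$ for a real pole in a spectral gap, and $2\kappa L/\pi^2$ for a real pole outside the spectrum. An explicit quadrature attains these values while also minimizing the maximal and total evolution time. The matching lower bounds allow arbitrary real evolution times. We also find the exact trade-off with the size of the coefficients. Letting them grow polynomially in the inverse error lowers all three costs for a pole outside the spectrum, and gives no leading-order gain in the other two cases.
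\end{abstract}

\section{Introduction}
\label{sec:intro}

Green's functions, solutions of linear systems and spectral filters can all be expressed through the resolvent $R(z)=(z-H)^{-1}$ of a Hermitian operator. On a quantum computer, one natural approach is to approximate $R(z)$ by a linear combination of Hamiltonian simulations (LCHS) $e^{-iHt_j}$~\cite{CKS,Keen}. The evolutions can then be run as separate circuits and combined classically. The cost is described by the number $J$ of circuits, the maximal evolution time $\Tmax$ and the total evolution time $\Ttot$.

Shen, Van Buggenhout, Camps, Klymko and Van Beeumen~\cite{Shen} built quantum rational transformations on this primitive. Their two main theorems bound the three costs for complex poles and for real poles outside the spectrum. They observed that the second bound lies far above their numerical results, and left its true asymptotic behavior open. Hariprakash et al.~\cite{Hari} extended the construction to a real pole in a spectral gap. Equispaced Fourier series with bounded coefficients~\cite{vAGGW,BHA} avoid the two-dimensional grids used for real poles in these works, and reach a circuit count linear in the condition number. All of these results are upper bounds for particular grids. They leave open how much a better placement of the times can save.

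Sharp constants have recently been found for a neighboring problem, the LCHS of a dissipative propagator. Improving on Low and Somma~\cite{LowSomma}, Ni and Ying~\cite{NY1,NY2} and Apel and Berntson~\cite{AB} identified the kernel that minimizes the product of truncation radius and normalization. Wu~\cite{Wu} studies the trade-off between degree and normalization for polynomial inversion. These works constrain the length of the time window, or the degree. They do not bound the number of evolutions from below, since a few evolutions can span a long window. Sparse exponential sums with unrestricted coefficients obey extrapolation inequalities of Chebyshev type~\cite{Zhang}, but for a pole outside the spectrum these are sensitive only to the square root of the condition number.

Here we determine all three costs to leading order for all three pole types; see \cref{tab:costs}. Our main technical result is a lower bound on the number of evolutions longer than any given duration, valid for arbitrary real times. We are not aware of an earlier bound of this kind for LCHS. We match it with a hybrid Gauss--trapezoidal rule. Relative to the bounds of Ref.~\cite{Shen}, the rule saves a factor of order $\kappa L$ in $J$ and $\Ttot$, and a factor $4.4$ in $\Tmax$, for a real pole outside the spectrum. For a complex pole it saves a factor $1.6$ in $J$ and $\Ttot$. Relative to the Fourier constructions, the gain lies in the constants and in the proof that they cannot be lowered.

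\Cref{sec:setup} reduces the problem to scalar approximation. \Cref{sec:construction} gives the constructions and \cref{sec:lower} the lower bounds. \Cref{sec:rational} treats rational functions with several poles, and \cref{sec:conclusions} concludes. All proofs are in \cref{app:proofs}.

\section{Resolvents and exponential sums}
\label{sec:setup}

\subsection{Three types of poles}

Let $z=a+ib$. Since $R(z^\ast)=R(z)^\dagger$, we take $b\ge0$. As in Ref.~\cite{Shen}, we are given a bound $\lVert H-a\rVert_2\le a^+$. For a real pole we are also given a lower bound $a^->0$ on its distance to the spectrum. Set $\Delta=b$ for a complex pole and $\Delta=a^-$ for a real pole. For an operator-norm tolerance $\epsilon$, define
\begin{equation}
\kappa=\frac{a^+}{\Delta},\qquad \delta=\epsilon\Delta,\qquad L=\log\frac1\delta ,
\end{equation}
where logarithms are natural. With $\beta=b/\Delta$,
\begin{equation}
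R(z)=-\frac{i}{\Delta}\,f\Big(\frac{H-a}{\Delta}\Big),\qquad f(x)=\frac{1}{\beta+ix}.
\end{equation}
The rescaled spectrum lies in a set $I$ that depends on the pole:
\begin{itemize}
\item[(C)] complex pole: $\beta=1$ and $I=[-\kappa,\kappa]$;
\item[(G)] real pole in a gap: $\beta=0$ and $I=[-\kappa,-1]\cup[1,\kappa]$;
\item[(E)] real pole exterior to the spectrum: $\beta=0$ and $I=[1,\kappa]$.
\end{itemize}
A pole above the spectrum reduces to (E) by changing the signs of $H$ and $z$. In every case $|f|\le1$ on $I$.

\subsection{Cost metrics}

An LCHS must be $\epsilon$-accurate for every $H$ consistent with the given bounds. By the spectral theorem, it is then the same thing as an exponential sum
\begin{equation}
g(x)=\sum_{j=1}^{J}c_je^{-ixt_j},\qquad t_j\in\mathbb R,\ c_j\in\mathbb C,\qquad \sup_{x\in I}|g(x)-f(x)|\le\delta .
\end{equation}
We call such a sum a \emph{$\delta$-rule}. Its costs are $J$ and
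\begin{equation}
\Tmax=\max_j|t_j|,\qquad \Ttot=\sum_j|t_j|,\qquad \Lambda=\sum_j|c_j| ,
\end{equation}
all three in units of $1/\Delta$. Following Ref.~\cite{Shen}, $\Ttot$ counts each circuit once, and $\pm t$ count as two circuits. The normalization $\Lambda$ sets the sampling or post-selection overhead. It has to be constrained in any lower bound on time, because finite differences with huge coefficients reproduce every polynomial from arbitrarily short evolutions. We allow $\Lambda\le\delta^{-\mu-o(1)}$ for a fixed $\mu\ge0$. The case $\mu=0$ includes every normalization polynomial in $L$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|}
\hline
Pole & Result & $J$ & $\Tmax$ & $\Ttot$\\ \hline
(C) & Ref.~\cite{Shen}, Theorem 1 & $0.255\,\kappa L$ & $L$ & $0.128\,\kappa L^2$\\
 & optimum, any $\mu$ & $\kappa L/2\pi$ & $L$ & $\kappa L^2/4\pi$\\ \hline
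(G) & Ref.~\cite{Hari} & product grid & $2L$ & \\
 & optimum, any $\mu$ & $\kappa L/\pi$ & $L$ & $\kappa L^2/2\pi$\\ \hline
(E) & Ref.~\cite{Shen}, Theorem 2 & $2.04\,\kappa^2L^2$ & $2\sqrt2\,L$ & $1.44\,\kappa^2L^3$\\
 & Fourier series~\cite{vAGGW} & $\mathcal O(\kappa L)$ & $\mathcal O(L)$ & $\mathcal O(\kappa L^2)$\\
 & optimum, $\mu=0$ & $2\kappa L/\pi^2$ & $2L/\pi$ & $2\kappa L^2/\pi^3$\\
 & optimum, any $\mu$ & $\tau_\mu\kappa L/\pi$ & $\tau_\mu L$ & $\tau_\mu^2\kappa L^2/2\pi$\\ \hline
\end{tabular}
\caption{Leading-order costs as $\kappa\to\infty$ and $L/\log\kappa\to\infty$. Rows marked ``optimum'' are matching upper and lower bounds proved in this paper. The constant $\tau_\mu$ is defined in \cref{eq:tau}.}
\label{tab:costs}
\end{table}

\section{Optimal discrete-time LCHS construction of a resolvent}
\label{sec:construction}

We first choose a kernel $v$ on a short time window whose transform $\hat v(x)=\int v(t)e^{-ixt}dt$ approximates $f$, and then discretize it. The discretization is the same for all poles, so we describe it first. We write $\sinc y=(\sin y)/y$.

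\subsection{Hybrid Gauss--trapezoidal rule}

The resolvent kernels below jump at $t=0$, which makes the plain trapezoidal rule converge slowly. Gauss--Legendre quadrature tolerates such an endpoint, but uses $\pi/2$ times more nodes than an equispaced grid on oscillatory integrands~\cite{HT}. We therefore use Gauss nodes near the jump and equispaced nodes elsewhere, in the spirit of Alpert~\cite{Alpert}. Related rules for exponentials appear in Ref.~\cite{BM}.

Let $S$ be a sum of $n\ge2$ independent variables uniform on $[0,\ell]$, and let $B$ be its density. Define
\begin{equation}
q(x)=\mathbb E\,e^{-(\beta+ix)S}=\Big(\frac{1-e^{-(\beta+ix)\ell}}{(\beta+ix)\ell}\Big)^n,\qquad |q(x)|\le\min\Big\{1,\Big(\frac{2}{\ell|x|}\Big)^n\Big\}.
\label{eq:q}
\end{equation}
In the splitting $f=(1-q)f+qf$, the first term involves only short times:
\begin{equation}
(1-q(x))f(x)=\mathbb E\int_0^Se^{-(\beta+ix)t}dt=\int_0^{n\ell}\Pr(S>t)\,e^{-\beta t}\,e^{-ixt}\,dt .
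\label{eq:short}
\end{equation}
The second term is negligible away from $x=0$, so it can be sampled on a coarse lattice.

\begin{lemma}
\label{lem:hybrid}
Let $\beta\ge0$, $\kappa\ge1$ and $I\subseteq[-\kappa,\kappa]$. Let $v$ be integrable, supported in $[T_-,T_+]\ni0$, and satisfy $|\hat v-f|\le\delta/2$ on $I$. Choose integers $m\ge1$ and $n\ge\max\{2,\log((8\lVert v\rVert_1+2)/\delta)\}$, and set
\begin{equation}
\ell=\frac{2\pi m}{\kappa},\qquad h=\frac{\ell}{m+1},\qquad v_1=v\ast(e^{-\beta t}B).
\end{equation}
Let $g$ be the sum of $h\sum_{j\in\mathbb Z}v_1(jh)e^{-ixjh}$ and the $6mn$-point Gauss approximation to \cref{eq:short} for the weight $\Pr(S>t)e^{-\beta t}$. Then $g$ is a $\delta$-rule with nodes in $[T_-,T_++2\pi mn/\kappa]$, and
\begin{equation}
J\le\Big(1+\frac1m\Big)\frac{\kappa\,(T_+-T_-)}{2\pi}+9mn,\qquad \Lambda\le\lVert v\rVert_1+\frac{\pi mn}{\kappa}.
\end{equation}
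\end{lemma}
\begin{proof}
Given in \cref{app:hybrid}.
\end{proof}

For large $m$ the node density approaches $\kappa/2\pi$. In cases (C) and (G), this is half the density of a Fourier series whose period covers the spectrum.

\subsection{Exponential kernel for complex poles}

For a complex pole we use the truncated Laplace kernel of Refs.~\cite{Keen,Shen}. Its late-time weights are small, so they can be thinned further by Maurey's sampling argument~\cite{Pisier}.

\begin{theorem}
\label{thm:complex}
In case (C), let $\kappa\ge2\pi$ and $0<\delta\le\kappa^{-1/2}$. The following hold with absolute implied constants.
\begin{itemize}
\item[(a)] There is an explicit $\delta$-rule with $\Lambda\le1+\delta$ and
\begin{equation}
J\le\frac{\kappa}{2\pi}\log\frac2\delta+\mathcal O(\sqrt\kappa L),\quad
\Tmax\le\log\frac2\delta+\mathcal O\Big(\frac{L}{\sqrt\kappa}\Big),\quad
\Ttot\le\frac{\kappa}{4\pi}\log^2\frac2\delta+\mathcal O(\sqrt\kappa L^2).
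\end{equation}
\item[(b)] Let $L_\ast=L-\frac12\log\kappa$. The least number of terms in a $\delta$-rule, with no constraint on $\Lambda$, satisfies
\begin{equation}
\frac{\kappa}{2\pi}(L_\ast-1)\le J_{\min}\le\frac{\kappa}{2\pi}\Big(L_\ast+\tfrac12\log\log(\kappa L)+\mathcal O(1)\Big)+\mathcal O(\sqrt\kappa L).
\end{equation}
The upper bound is attained with $\Lambda\le1+\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
Given in \cref{app:complex}.
\end{proof}

The Gauss--Legendre bound of Ref.~\cite{Shen} has leading term $\kappa L/(4\sqrt2\log2)$, which is $1.6$ times that of part (a). If $a^+$ and $\epsilon$ are fixed and the pole approaches the real line, then $L_\ast\sim L/2$. In that regime part (b) gives the exact leading term, and the saving is a factor $3.2$.

\subsection{Filter kernels for real poles}

For a real pole we avoid a double integral by starting from a filter. Given $w$ on $[-T,T]$ with $Z=\int_{-T}^Tw\ne0$, define
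\begin{equation}
p(x)=\frac1Z\int_{-T}^Tw(t)e^{-ixt}dt,\qquad
v(t)=\frac1Z\begin{cases}\int_t^Tw,&0<t\le T,\\[2pt] -\int_{-T}^tw,&-T\le t<0.\end{cases}
\end{equation}
Since $(1-e^{-ixs})/(ix)=\int_0^se^{-ixt}dt$, we have
\begin{equation}
\hat v(x)=\frac{1-p(x)}{ix},\qquad |\hat v-f|\le|p|\ \text{ on } I,\qquad \lVert v\rVert_1\le\frac1{|Z|}\int_{-T}^T|t\,w(t)|\,dt .
\label{eq:filter}
\end{equation}
It remains to make $p$ small on $I$. For a small $\theta>0$ we take
\begin{align}
\text{(G):}\quad w(t)&=\sinc^4\Big(\frac{\theta t}{4}\Big)\,I_0\big((1-\theta)\sqrt{T^2-t^2}\big),\label{eq:wG}\\
\text{(E):}\quad w(t)&=\sinc^4\Big(\frac{\theta(t+iY)}{4}\Big)\,e^{i(1-\theta)t}\,\Theta(t),\qquad \Theta(t)=\Big(\frac{T-t}{T+t}\Big)^{i\eta},\label{eq:wE}
\end{align}
with $T$, $Y$ and $\eta$ specified in \cref{app:real}. The Bessel factor $I_0$ is Kaiser's window~\cite{Kaiser}. The factor $\Theta$ is Carleman's quenching function for an interval~\cite{Carleman}, which Ni and Ying~\cite{NY1} and Apel and Berntson~\cite{AB} brought to LCHS. The sinc factor controls the first moment in \cref{eq:filter}, and the shift $Y$ exchanges normalization for evolution time.

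To describe this exchange, let $\psi\in[0,\pi/2)$ be the unique solution of the first equation below, and set
\begin{equation}
2\psi-\sin2\psi=\frac{\pi\mu}{1+\mu},\qquad \tau_\mu=\frac2\pi(1+\mu)\cos^2\psi .
\label{eq:tau}
\end{equation}

\begin{theorem}
\label{thm:real}
Fix $\mu\ge0$ and $\gamma>0$. Let $\tau=1$ in case (G) and $\tau=\tau_\mu$ in case (E). Whenever $\kappa$ and $L$ exceed a constant depending on $\mu$ and $\gamma$, there is an explicit $\delta$-rule with
\begin{equation}
J\le\frac{(\tau+\gamma)\,\kappa L}{\pi},\qquad \Tmax\le(\tau+\gamma)L,\qquad \Ttot\le\frac{(\tau+\gamma)^2\kappa L^2}{2\pi}.
\end{equation}
In case (G), and in case (E) with $\mu=0$, it has $\Lambda\le C_\gamma(1+L/\kappa)$. Otherwise it has $\Lambda\le\delta^{-\mu-\gamma}$.
\end{theorem}
\begin{proof}
Given in \cref{app:real}.
\end{proof}

The value $\tau_0=2/\pi$ is the constant that $\Theta$ also produces in the dissipative problem~\cite{NY1,NY2,AB}. Taking $\psi=\pi/4$ gives $\mu=(\pi-2)/(\pi+2)\approx0.22$ and $\tau_\mu=2/(\pi+2)\approx0.39$. As $\mu\to\infty$, $\tau_\mu\sim\pi/(8\mu)$. Thus a polynomial increase in the number of measurements shortens the circuits, and reduces their number, by any desired constant factor.

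\section{Lower bounds for arbitrary time grids}
\label{sec:lower}

All three costs are controlled by the counting function
\begin{equation}
\Ncal(s)=\#\{j:|t_j|>s\},\qquad \Ttot=\int_0^\infty\Ncal(s)\,ds .
\end{equation}
Our main result states that, to leading order, no rule has fewer evolutions beyond any duration than the rules of \cref{sec:construction}.

\begin{theorem}
\label{thm:lower}
Fix $\mu\ge0$ and a pole type. Let $(\tau,\varsigma)$ equal $(1,1)$ in case (C), $(1,2)$ in case (G), and $(\tau_\mu,2)$ in case (E). Consider any sequence of $\delta$-rules with
\begin{equation}
\kappa\to\infty,\qquad L/\log\kappa\to\infty,\qquad \Lambda\le\delta^{-\mu-o(1)} .
\label{eq:regime}
\end{equation}
Then for every $0<\sigma<\tau$,
\begin{equation}
\liminf\frac{\Ncal(\sigma L)}{\kappa L}\ge\frac{\varsigma\,(\tau-\sigma)}{2\pi}.
\label{eq:count}
\end{equation}
Consequently, the minimal costs in the regime \eqref{eq:regime} are
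\begin{equation}
J\sim\frac{\varsigma\tau}{2\pi}\,\kappa L,\qquad \Tmax\sim\tau L,\qquad \Ttot\sim\frac{\varsigma\tau^2}{4\pi}\,\kappa L^2 ,
\label{eq:optimal}
\end{equation}
and a single sequence of rules attains all three.
\end{theorem}
\begin{proof}
Given in \cref{app:lower}.
\end{proof}

The difficulty is that the nodes may be clustered, irregular or spread over a very long window. We show that, wherever they lie, $J$ nodes can support a non-negligible time kernel only on a set of total length about $2\pi J/\kappa$. This step is a trace estimate of the kind behind Landau's density theorem~\cite{Landau}. We then bound from below the measure of any set that can carry a resolvent kernel. In case (G) we use the sharp Remez inequality~\cite{TY}. In case (E) we use harmonic measure, as Ref.~\cite{NY2} does for a single interval.

The bound on $\Tmax$ extends to coherent algorithms, including quantum signal processing of the evolution operator.

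\begin{corollary}
\label{cor:coherent}
Consider a circuit made of $H$-independent gates and gates $e^{-itC\otimes H}$, where each $C$ is a Hermitian operator on ancilla qubits with $\lVert C\rVert_2\le1$. Let the durations $|t|$ sum to $T/\Delta$. Suppose that the circuit block-encodes $R(z)$ with error $\epsilon$ and normalization $\Lambda/\Delta$ for every admissible $H$. Then $T\ge(\tau-o(1))L$ in the regime \eqref{eq:regime}.
\end{corollary}
\begin{proof}
Given in \cref{app:coherent}.
\end{proof}

In cases (C) and (G), the rate $\Tmax\sim L$ agrees with classical band-limited approximation~\cite{Akhiezer} and Chebyshev filtering~\cite{LinTong}. The new content of \cref{thm:lower} in those cases concerns $\Ncal$, $J$ and $\Ttot$.

\section{Construction of quantum rational transformations}
\label{sec:rational}

In physical units, the lattice spacing of \cref{lem:hybrid} depends only on $a^+$ and $m$. The resolvents in a partial fraction expansion can therefore share all their lattice circuits.

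\begin{corollary}
\label{cor:rational}
Let $r(H)=\sum_{k=1}^K\alpha_kR(a_k+ib_k)$, where $b^-=\min_kb_k>0$ and $\lVert H-a_k\rVert_2\le a^+$ for all $k$. Suppose that $\kappa=a^+/b^-\ge1$ and $\delta=\epsilon b^-/\sum_k|\alpha_k|<1$. For every integer $m\ge1$ and $n=\lceil\log(10/\delta)\rceil$, there is an $\epsilon$-accurate LCHS for $r(H)$ with
\begin{equation}
J\le\Big(1+\frac1m\Big)\frac{\kappa}{2\pi}\log\frac2\delta+9Kmn
\end{equation}
circuits, each of duration at most $(b^-)^{-1}\log(2/\delta)+2\pi mn/a^+$.
\end{corollary}
\begin{proof}
Given in \cref{app:rational}.
\end{proof}

If $K=o(\kappa)$, the choice $m=\lceil\sqrt{\kappa/K}\rceil$ confines the number of poles to a lower-order term. Conjugate poles are obtained by taking adjoints. For the Zolotarev signum approximant, this lowers the leading coefficient of $J$ in Corollary 1 of Ref.~\cite{Shen} from $1/(4\sqrt2\log2)$ to $1/2\pi$.

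\section{Conclusions}
\label{sec:conclusions}

We have determined the leading-order cost of a discrete-time LCHS for a resolvent. Optimal rules fill a time window with density $\kappa/2\pi$. The window is $[0,L]$ for a complex pole, $[-L,L]$ for a pole in a gap, and $[-\tau_\mu L,\tau_\mu L]$ for a pole outside the spectrum. No other placement of the times does better in $J$, $\Tmax$ or $\Ttot$.

These statements are asymptotic and worst-case over $H$. We have not optimized the lower-order terms, so Gauss--Legendre quadrature may remain preferable for a complex pole at moderate $\kappa$. For real poles with $L=\mathcal O(\log\kappa)$, our constructions apply but \cref{thm:lower} does not, and an analogue of \cref{thm:complex}(b) is open. We also do not claim that \cref{cor:rational} is optimal, since different poles can partly cancel.

\appendix
\section{Proofs}
\label{app:proofs}

\subsection{Lemma \ref{lem:hybrid}}
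\label{app:hybrid}

\begin{proof}
The function $(1-q)f+q\hat v$ differs from $f$ by $|q|\,|\hat v-f|\le\delta/2$ on $I$. We discretize its two terms in turn, for $|x|\le\kappa$.

The weight in \cref{eq:short} has mass at most $\mathbb ES=\pi mn/\kappa$. Its Gauss rule has positive weights of the same mass and is exact below degree $12mn$. Expanding $e^{-ixt}$ about $t=n\ell/2$ to that degree leaves a remainder of at most
\begin{equation}
\frac{(\pi mn)^{12mn}}{(12mn)!}\le\Big(\frac{e\pi}{12}\Big)^{12mn}\le e^{-4mn}
\end{equation}
on $[0,n\ell]$. The Gauss error is therefore at most $2\pi mn\,e^{-4mn}\le e^{-n}$.

The function $v_1$ is continuous, is supported in $[T_-,T_++n\ell]$, and has transform $q\hat v=\mathcal O(x^{-2})$. With $\Omega=2\pi/h=(1+1/m)\kappa$, Poisson summation gives
\begin{equation}
h\sum_{j}v_1(jh)e^{-ixjh}=\sum_{l\in\mathbb Z}(q\hat v)(x+l\Omega).
\end{equation}
For $l\ne0$ we have $|x+l\Omega|\ge|l|\kappa/m$, so $|q(x+l\Omega)|\le(\pi|l|)^{-n}$ by \cref{eq:q}. These terms sum to at most $4\pi^{-n}\lVert v\rVert_1$. The total error is at most $\delta/2+(4\lVert v\rVert_1+1)e^{-n}\le\delta$.

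There are $6mn$ Gauss nodes and at most $(T_+-T_-)/h+n(m+1)+1$ lattice nodes, which gives the bound on $J$. Since $\ell$ is a multiple of $h$, the uniform density on $[0,\ell)$ has all its $h$-spaced Riemann sums equal to one. Convolution with a probability density preserves this, so $h\sum_jB(jh-s)=1$ for every $s$. Hence $h\sum_j|v_1(jh)|\le\lVert v\rVert_1$, which gives the bound on $\Lambda$.
\end{proof}

\subsection{Theorem \ref{thm:complex}}
\label{app:complex}

\begin{proof}
\emph{Part (a).} Apply \cref{lem:hybrid} to $v(t)=e^{-t}$ on $[0,\log(2/\delta)]$, with $m=\lceil\sqrt\kappa\rceil$ and $n=\lceil\log(10/\delta)\rceil$. This bounds $J$ and $\Tmax$. All nodes are nonnegative, so $\Ttot\le\frac12\Tmax(\Tmax/h+1)+6mn\Tmax$. All weights are nonnegative, so $\Lambda=g(0)\le1+\delta$.

\emph{Part (b), upper bound.} Start from the rule of part (a) with tolerance $\delta/2$. We have $v_1(t)\le e^{-t}$ and $h\le1$, so the lattice nodes beyond a time $t_\ast>0$ carry a total weight $W\le2e^{-t_\ast}$. If $W>0$, replace them by $\lceil\kappa\rceil$ independent draws, sampled in proportion to the weights, and give each draw the weight $W/\lceil\kappa\rceil$. This preserves $\Lambda$.

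The resulting change in $g$ is a trigonometric polynomial in $hx$ of some degree $d=\mathcal O(\kappa L)$. By Bernstein's inequality, its supremum is at most twice its maximum over $N_0=\lceil2\pi d\rceil$ equispaced points of a period. At each point, Hoeffding's inequality for the real and imaginary parts shows that the change exceeds $Wy$ with probability at most $4e^{-\kappa y^2/4}$. With probability at least $1/2$, its supremum is therefore at most $8e^{-t_\ast}\sqrt{\log(8N_0)/\kappa}$. This equals $\delta/2$ for
\begin{equation}
t_\ast=\log\frac{16\sqrt{\log(8N_0)}}{\delta\sqrt\kappa}=L_\ast+\tfrac12\log\log(\kappa L)+\mathcal O(1).
\end{equation}
The new rule has at most $t_\ast/h+1+\lceil\kappa\rceil+6mn$ nodes, as claimed.

\emph{Part (b), lower bound.} Given a $\delta$-rule, let $N=J+\lceil\kappa/2\pi\rceil$, $P=2\pi(N-1)/\kappa$, and $x_k=2\pi k/P$ for $0\le k<N$. Define the matrices $F_{kl}=f(x_k-x_l)$ and $G_{kl}=g(x_k-x_l)$. All arguments lie in $I$, so $\lVert F-G\rVert_{\rm F}\le N\delta$. For a unit vector $\xi$,
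\begin{equation}
\xi^\dagger F\xi=\int_0^\infty e^{-t}\Big|\sum_k\xi_ke^{ix_kt}\Big|^2dt\ge Pe^{-P},
\end{equation}
by orthogonality on $[0,P]$. The matrix $G$ has rank at most $J$, so its null space has dimension at least $\kappa/2\pi$. Applying $F-G$ to an orthonormal basis of that space gives $\sqrt{\kappa/2\pi}\,Pe^{-P}\le N\delta$. Since $P\ge\pi N/\kappa$, we obtain $e^{-P}\le\delta\sqrt\kappa$. Hence $L_\ast\le P\le2\pi J/\kappa+1$.
\end{proof}

\subsection{Theorem \ref{thm:real}}
\label{app:real}

\begin{proof}
Fix $0<\theta<\min\{1/2,\pi/(2+2\mu)\}$. Constants $C$ may depend on $\theta$ and $\mu$.

\emph{Kernel for (G).} Let $c=1-\theta$ and $T=(1+\theta)L/c$. The transform of Kaiser's window~\cite{Kaiser} is
\begin{equation}
\int_{-T}^TI_0\big(c\sqrt{T^2-t^2}\big)e^{-ixt}dt=\frac{2\sin(T\sqrt{x^2-c^2})}{\sqrt{x^2-c^2}},
\end{equation}
which has modulus at most $2T$ for $|x|\ge c$. The factor $\sinc^4(\theta t/4)$ is the characteristic function of a distribution on $[-\theta,\theta]$, so multiplying by it averages this transform over shifts of size at most $\theta$. Hence $|p|\le2T/Z$ on $I$.

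Restricting the integral of $w\ge0$ to $|t|\le1$ and using $0\le I_0'\le I_0$ gives $Z\ge I_0(cT)/e$. Also $\int|t|w\le CI_0(cT)$. Since $\log I_0(y)\sim y$, \cref{eq:filter} gives $|\hat v-f|\le\delta/2$ for large $L$, and $\lVert v\rVert_1\le C$.

\emph{Kernel for (E).} With $\psi$ from \cref{eq:tau}, set
\begin{equation}
\eta=\frac{(1+\theta)L}{\pi/(1+\mu)-2\theta},\qquad T=\frac{2\eta\cos^2\psi}{1-\theta},\qquad Y=T\tan\psi=\frac{\eta\sin2\psi}{1-\theta}\le2\eta .
\end{equation}
Define $\Theta$ in the lower half-plane by the principal logarithm, and on $\mathbb R$ by its boundary values. Then $|\Theta(t)|=e^{-\eta(\pi-A(t))}$, where $A(t)\in[0,\pi]$ is the angle that $[-T,T]$ subtends at $t$. In particular, $|\Theta|=1$ on $(-T,T)$ and $|\Theta|=e^{-\pi\eta}$ for real $|t|>T$. From $|\sinc y|\le e^{|\Im y|}\min\{1,1/|y|\}$ we get
\begin{equation}
\int_{|t|>T}|w|\le Ce^{-\pi\eta+\theta Y},\qquad \int_{\mathbb R}|t\,w|\le Ce^{\theta Y}.
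\label{eq:tail}
\end{equation}
For $x\ge1$, the same bound shows that $w(t)e^{-ixt}$ is bounded, analytic and $\mathcal O(|t|^{-4})$ in the lower half-plane. Its integral over $\mathbb R$ therefore vanishes, and
\begin{equation}
|Zp(x)|\le Ce^{-\pi\eta+\theta Y}\qquad(x\ge1).
\label{eq:Zp}
\end{equation}

To estimate $Z$, shift the contour to $\mathbb R-iY$. Since $\Theta(-iY)=e^{-2\eta\psi}$ and $(1-\theta)Y=\eta\sin2\psi$,
\begin{equation}
\int_{\mathbb R}w=e^{-\pi\eta\mu/(1+\mu)}\int_{\mathbb R}\sinc^4\Big(\frac{\theta s}4\Big)\Psi(s)\,ds,\qquad \Psi(s)=\frac{\Theta(s-iY)}{\Theta(-iY)}\,e^{i(1-\theta)s}.
\end{equation}
The angle $A(s-iY)$ is largest at $s=0$, so $|\Psi|\le1$. Moreover,
\begin{equation}
(\log\Psi)'(0)=i(1-\theta)-\frac{2i\eta T}{T^2+Y^2}=0,
\end{equation}
and $(\log\Psi)''=\mathcal O(1/L)$ on bounded sets. Thus $\Psi\to1$ pointwise as $L\to\infty$, and by dominated convergence the $s$-integral tends to a positive constant.

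The tail in \cref{eq:tail}, divided by $e^{-\pi\eta\mu/(1+\mu)}$, is at most $Ce^{-\eta(\pi/(1+\mu)-2\theta)}=Ce^{-(1+\theta)L}$. Hence $|Z|\ge C^{-1}e^{-\pi\eta\mu/(1+\mu)}$ for large $L$. By \cref{eq:filter,eq:tail,eq:Zp},
\begin{equation}
|\hat v-f|\le Ce^{-(1+\theta)L}\le\frac\delta2\ \text{ on }I,\qquad \lVert v\rVert_1\le C\exp\Big(\frac{\pi\eta\mu}{1+\mu}+\theta Y\Big).
\end{equation}
The last exponent is zero if $\mu=0$. In general it equals $(\mu+\mathcal O(\theta))L$ as $\theta\to0$.

\emph{Discretization.} In both cases $T/L\to\tau$ as $\theta\to0$. Apply \cref{lem:hybrid} with $T_\pm=\pm T$ and $n=\mathcal O(L)$, and note that $\Ttot\le\Tmax(\Tmax/h+1)+6mn\Tmax$. The claim follows by fixing $\theta$ small and $m$ large, and then taking $\kappa$ and $L$ large.
\end{proof}

\subsection{Theorem \ref{thm:lower}}
\label{app:lower}

For a polynomial, $\lVert\cdot\rVert_1$ and $\lVert\cdot\rVert_2$ denote norms of the coefficient vector. For a subset of a circle, $|\cdot|$ denotes arc length divided by the circumference. We begin by showing that most points of the circle can be separated stably from any given set of nodes.

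\begin{lemma}
\label{lem:isolate}
Let $\zeta_1,\dots,\zeta_{J'}\in\mathbb C$ and $N\ge2$. Outside a set of measure at most $J'/(N-1)$, every point $\zeta_\ast$ of the unit circle admits a polynomial $P_0$ with
\begin{equation}
\deg P_0<N,\qquad \lVert P_0\rVert_2\le1,\qquad P_0(\zeta_\ast)=1,\qquad P_0(\zeta_j)=0\ \text{ for all }j.
\end{equation}
\end{lemma}
\begin{proof}
The polynomials of degree below $N$ that vanish at all $\zeta_j$ form a space of dimension at least $N-J'$. Let $\{P_i\}$ be an orthonormal basis and set $\mathcal C(\zeta)=\sum_i|P_i(\zeta)|^2$. This is the largest value of $|P(\zeta)|^2$ over the unit ball of the space, so $P_0$ exists wherever $\mathcal C\ge1$. On the unit circle, $N-\mathcal C$ is nonnegative and has mean at most $J'$. Markov's inequality gives $|\{\mathcal C<1\}|\le J'/(N-1)$.
\end{proof}

Now consider a sequence of rules in the regime \eqref{eq:regime}. Fix $0<\sigma<\tau$ and put $s=\sigma L$. We may assume that the lower limit in \cref{eq:count} is finite. Let $\nu$ be any larger number, and pass to a subsequence on which $\Ncal(s)\le\nu\kappa L$. It suffices to show that $\nu\ge\varsigma(\tau-\sigma)/2\pi$.

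We write $A\lesssim A'$ if $A\le e^{o(L)}A'$, uniformly in all running variables. Every fixed power of $\kappa L$ is $\lesssim1$. Set
\begin{equation}
M=\lceil L^2\rceil,\qquad K_0=\lceil M\sqrt\kappa\rceil,\qquad K_1=\lfloor M\kappa\rfloor,\qquad n=\lceil(\mu+2)L\rceil .
\end{equation}
We sample functions at the points $k/M$, so a time $t$ corresponds to the point $e^{-it/M}$. In cases (C) and (G), let $\mathcal K=\{k\in\mathbb Z:|k|<K_0\}$ and $r_0=1$. In case (E), let $\mathcal K=\{k\in\mathbb Z:k<K_0\}$ and $r_0=e^{-1/K_1}$.

Take $q$ from \cref{eq:q} with this $n$ and with $\ell=2e/\sqrt\kappa$. Then $n\ell\le s$ eventually, and
\begin{equation}
|q(x)|\le\delta\kappa/x^2\qquad\text{for }|x|\ge\sqrt\kappa.
\label{eq:qsmall}
\end{equation}
Define $u=g-(1-q)f$ on all of $\mathbb R$ using \cref{eq:short}, and set
\begin{equation}
U(\zeta)=\sum_{k\in\mathcal K}u(k/M)\,\zeta^{-k},\qquad Q(\zeta)=\sum_{k\in\mathcal K}q(k/M)\,\zeta^{-k}.
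\end{equation}
In case (E) these series converge for $0<|\zeta|<1$.

\begin{lemma}
\label{lem:support}
The circle $|\zeta|=r_0$ contains an arc $X_0=\{|\arg\zeta|\le(\sigma+o(1))L/M\}$ and a set $X_1$ with $|X_1|\le(\nu+o(1))L/M$ such that, on the rest of the circle,
\begin{equation}
|U|+|U'|+|Q|\lesssim\delta .
\end{equation}
\end{lemma}
\begin{proof}
We use only two properties of $u$. The function $q$ has both, so the argument covers $Q$ as well.
\begin{itemize}
\item[(i)] $u(x)=\int e^{-ixt}d\lambda(t)$ for a measure $\lambda$ on $[-s,s]\cup\{t_j\}_j$ of total variation $\lesssim e^{\mu L}$.
\item[(ii)] $|u(x)|\le2\delta$ for $x\in I$ with $|x|\ge\sqrt\kappa$. This follows from $u=(g-f)+qf$ and \cref{eq:qsmall}.
\end{itemize}
Apply \cref{lem:isolate} with $N=K_1-2K_0\sim M\kappa$ to the points $e^{-it_j/M}/r_0$ with $|t_j|>s$. Let $X_1$ be the exceptional set scaled by $r_0$. Put $M_0=\lfloor K_0/n\rfloor$ and $X_0=\{|\arg\zeta|\le s/M+16/M_0\}$. Since $M/M_0=\mathcal O(L/\sqrt\kappa)$, both sets have the stated size.

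Fix $\zeta_\ast\notin X_0\cup X_1$ with $|\zeta_\ast|=r_0$. Take the polynomial $P_0$ for the point $\zeta_\ast/r_0$, and define
\begin{equation}
P(\zeta)=\sum_lp_l\zeta^l=P_0(\zeta/r_0)\,\Big(\frac1{M_0}\sum_{l=0}^{M_0-1}(\zeta/\zeta_\ast)^l\Big)^n .
\end{equation}
Then $P(\zeta_\ast)=1$, $\deg P<K_1-K_0$ and $\lVert P\rVert_1\le e\sqrt N$. Also $P(e^{-it_j/M})=0$ whenever $|t_j|>s$. If $|t|\le s$, the angle between $\zeta=e^{-it/M}$ and $\zeta_\ast$ is at least $16/M_0$, so $|1-\zeta/\zeta_\ast|\ge32/(\pi M_0)$. The average in parentheses then has modulus at most $\pi(1+e)/32<1/e$. Thus $|P(e^{-it/M})|\le e\sqrt N\,e^{-n}$ on the support of $\lambda$. By (i), for every integer $k$,
\begin{equation}
\Big|\sum_lp_l\,u\Big(\frac{k+l}M\Big)\Big|=\Big|\int P(e^{-it/M})\,e^{-ikt/M}d\lambda(t)\Big|\lesssim\delta .
\label{eq:annihilate}
\end{equation}

Let $V=PU=\sum_kV_k\zeta^{-k}$. The coefficient $V_k$ is the sum in \cref{eq:annihilate} restricted to $k+l\in\mathcal K$. If this restricted sum is nonempty, the degree bound shows that every omitted index satisfies $K_0\le|k+l|\le K_1$, with $k+l>0$ in case (E). By (ii), the omitted terms contribute at most $2\delta\lVert P\rVert_1$. Hence $|V_k|\lesssim\delta$ for all $k$.

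In cases (C) and (G), $V_k=0$ for $|k|>K_1$. In case (E), $V_k=0$ for $k\ge K_0$, and $\sum_{k<K_0}(1+|k|)r_0^{-k-1}=\mathcal O(K_1^2)$. In all cases $|V|+|V'|\lesssim\delta$ on $|\zeta|=r_0$. The claim follows from
\begin{equation}
U(\zeta_\ast)=V(\zeta_\ast),\qquad U'(\zeta_\ast)=V'(\zeta_\ast)-P'(\zeta_\ast)V(\zeta_\ast),\qquad |P'(\zeta_\ast)|\le K_1\lVert P\rVert_1 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
\emph{Case (C).} On $I$ we have $|u-qf|\le\delta$, and $qf$ is the transform of the continuous function $v_0(t)=e^{-t}\Pr(S\le t)\ge0$. For $t\ge n\ell$, Poisson summation gives
\begin{equation}
\sum_{k\in\mathbb Z}(qf)(k/M)\,e^{ikt/M}=2\pi M\sum_{l\in\mathbb Z}v_0(t+2\pi Ml)\ge e^{-t}.
\end{equation}
By \cref{eq:qsmall}, the left side differs from $U(e^{-it/M})$ by $\lesssim\delta$. Fix $\sigma<\sigma_1<\sigma_2<1$. Eventually the arc $\{e^{-it/M}:\sigma_1L\le t\le\sigma_2L\}$ misses $X_0$, and $|U|\ge\frac12e^{-\sigma_2L}$ on it. By \cref{lem:support}, the arc lies in $X_1$. Comparing measures gives $\nu\ge(\sigma_2-\sigma_1)/2\pi$, and hence $\nu\ge(1-\sigma)/2\pi$.

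\emph{Reduction for real poles.} The residual
\begin{equation}
d(x)=ix\,g(x)-1=ix\,u(x)-q(x)
\end{equation}
satisfies $d(0)=-1$ and $|d|\le\kappa\delta$ on $I$. Let $D(\zeta)=\sum_kd(k/M)\zeta^{-k}$, where the sum runs over $|k|<M$ in case (G) and over $k<M$ in case (E). The remaining indices of $\mathcal K$ have $k/M\in I$. On $|\zeta|=r_0$, therefore, $D$ differs from $-\frac iM\zeta U'-Q$ by $\lesssim\delta$. Put $\tau'=\sigma+\pi\nu$. By \cref{lem:support},
\begin{equation}
|D|\lesssim\delta\ \text{ off }X=X_0\cup X_1,\qquad \rho:=|X|\le\frac{(\tau'+o(1))L}{\pi M}.
\label{eq:Dsmall}
\end{equation}
The constant coefficient of $D$ is $-1$, so $\max|D|\ge1$ on every centered circle of radius at most $r_0$. It remains to show that $\tau'\ge\tau$.

\emph{Case (G).} We use the sharp Remez inequality of Tikhonov and Yuditskii~\cite{TY}: if a polynomial of degree at most $k$ has modulus at most one on the unit circle outside a set of arc length $\phi<2\pi$, then its modulus is at most $\mathsf T_k(\sec(\phi/4))$ on the whole circle. Here $\mathsf T_k$ is the Chebyshev polynomial. Apply this to $\zeta^MD$ with $k=2M$ and $\phi=2\pi\rho\to0$. Since $\operatorname{arccosh}(\sec y)\sim y$ as $y\to0$,
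\begin{equation}
1\le\max|D|\lesssim\delta\,e^{(1+o(1))\pi M\rho}\le e^{(\tau'-1+o(1))L}.
\end{equation}
Hence $\tau'\ge1$.

\emph{Case (E).} The function $\zeta^MD$ is analytic in the unit disk. Since $|d(x)|\le1+\Lambda|x|$, we have $|D|\lesssim e^{\mu L}$ on all of $|\zeta|=r_0$. Fix $y>0$ and let $r=e^{-yL/M}$. The Poisson kernel decreases with angular distance. Seen from a point of modulus $r_0r$, the harmonic measure of $X$ is therefore at most that of a centered arc of the same length, namely
\begin{equation}
\omega=\frac2\pi\arctan\Big(\frac{1+r}{1-r}\tan\frac{\pi\rho}2\Big)\le\frac2\pi\arctan\frac{\tau'}y+o(1).
\end{equation}
Subharmonicity of $\log|\zeta^MD|$ and \cref{eq:Dsmall} now give
\begin{equation}
-yL-\frac M{K_1}\le\max_{|\zeta|=r_0r}\log|\zeta^MD|\le-L+(1+\mu)\,\omega L+o(L).
\end{equation}
Dividing by $L$ and passing to the limit,
\begin{equation}
1\le y+(1+\mu)\frac2\pi\arctan\frac{\tau'}y\qquad\text{for every }y>0.
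\end{equation}
If $\mu=0$, this reads $\arctan(y/\tau')\le\pi y/2$, and letting $y\to0$ gives $\tau'\ge2/\pi$. If $\mu>0$, choose $y=\tau_\mu\tan\psi$. The right side increases strictly with $\tau'$, and at $\tau'=\tau_\mu$ it equals $\frac{1+\mu}\pi(\sin2\psi+\pi-2\psi)=1$. Hence $\tau'\ge\tau_\mu$. This completes the proof of \cref{eq:count}.

\emph{The three costs.} We have $J\ge\Ncal(\sigma L)$, and letting $\sigma\to0$ gives the lower bound on $J$. For every $\sigma<\tau$ we eventually have $\Ncal(\sigma L)>0$, which gives the bound on $\Tmax$. Fatou's lemma applied to $\Ttot=L\int_0^\infty\Ncal(\sigma L)\,d\sigma$ gives the bound on $\Ttot$. The values in \cref{eq:optimal} are attained by \cref{thm:complex}(a), and by \cref{thm:real} with $\gamma$ tending to zero sufficiently slowly.
\end{proof}

\subsection{Corollary \ref{cor:coherent}}
\label{app:coherent}

\begin{proof}
We may assume $T\le\tau L$. Run the circuit on $H=(a+\Delta x)\,{\rm Id}$, and let $G(x)$ be $i\Lambda$ times a diagonal entry of the encoded block. Then $G$ is an exponential sum with frequencies in $[-T,T]$. It satisfies $|G-f|\le\delta$ on $I$ and, by unitarity, $|G|\le\Lambda$ on $\mathbb R$.

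Let $n=\lceil L\rceil+1$. Let $\chi$ be the convolution of the indicator of $[-2\kappa,2\kappa]$ with the probability density proportional to $\sinc^{2n}(3x/\kappa)$. We have $\int_{\mathbb R}\sinc^{2n}y\,dy\ge4/(3\sqrt n)$ and $\int_{|y|>3}\sinc^{2n}y\,dy\le6\cdot9^{-n}/(2n-1)$. Hence $|1-\chi|\le e^{-n}$ on $I$, and $|G\chi-f|\le2\delta$ there.

The function $G\chi$ has $L^1$ norm at most $4\kappa\Lambda$ and frequencies in $[-T',T']$, where $T'=T+6n/\kappa$. Thus $G\chi=\hat v$ for a kernel supported in $[-T',T']$ with $\lVert v\rVert_1\le4\kappa\Lambda T'/\pi$. \Cref{lem:hybrid} with $m=1$ produces a $4\delta$-rule with $\Tmax\le T+o(L)$ and normalization at most $\delta^{-\mu-o(1)}$. \Cref{thm:lower} applies to this rule.
\end{proof}

\subsection{Corollary \ref{cor:rational}}
\label{app:rational}

\begin{proof}
Rescale every pole by $\Delta=b^-$, so that $\beta_k=b_k/b^-\ge1$. The kernel $v=e^{-\beta_kt}$ on $[0,\log(2/\delta)]$ has $\lVert v\rVert_1\le1$ and error at most $\delta/2$. \Cref{lem:hybrid} then approximates each resolvent to within $\delta/b^-$, so the total error is at most $\epsilon$. The lattice is the same for all $k$, and the shifts $a_k$ contribute only scalar phases. Only the $6mn$ Gauss nodes depend on the pole.
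\end{proof}

\end{document}
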